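# Lacunary polynomials in $L^1(\mathbb T^d)$: extreme and exposed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary finite set $\Lambda\subset\mathbb Z^d$, we characterize the extreme and exposed points of the $L^1$ unit ball of the trigonometric polynomials with spectrum in $\Lambda$. This answers a question of Dyakonov, who settled the case $d=1$. The main tool is an explicit finite list of families of curves that decides, for a given denominator in any number of variables, which real rational functions are locally bounded.

## 1. Introduction

Let $\mathcal L=\mathbb C[z_1^{\pm1},\dots,z_d^{\pm1}]$ be the ring of trigonometric polynomials on the torus $\mathbb T^d$. Write $\operatorname{spec}f=\{k\in\mathbb Z^d:\widehat f(k)\neq0\}$. For a finite set $\Lambda\subset\mathbb Z^d$, put
$$\mathcal P(\Lambda)=\{p\in\mathcal L:\operatorname{spec}p\subset\Lambda\},$$
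with the $L^1$ norm of normalized Haar measure. A point of the closed unit ball is *extreme* if it is not the midpoint of two distinct points of the ball. It is *exposed* if some functional of norm $1$ takes the value $1$ there and nowhere else on the ball. We determine both kinds of points for every $d$ and every $\Lambda$.

The subject begins with de Leeuw and Rudin [dLR], who identified the extreme points for $H^1(\mathbb T)$ as the outer functions of norm $1$. On the polydisk there are other extreme points; see Yabuta [Y] and Hasumi [H]. For polynomials in one variable, Dyakonov proved the following two results, in which $p^*=z^N\overline p$ on $\mathbb T$.

**Theorem A** ([D1]). *Let $\Lambda=\{0,\dots,N\}$. A unit-norm $p\in\mathcal P(\Lambda)$ is extreme exactly when all common zeros of $p$ and $p^*$ lie on $\mathbb T$. It is exposed exactly when, in addition, its zeros on $\mathbb T$ are simple.*

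**Theorem B** ([D2]). *Let $\Lambda$ be $\{0,\dots,N\}$ with $M$ interior points removed, and let $p\in\mathcal P(\Lambda)$ have norm $1$. Suppose $p$ and $p^*$ have $m$ common zeros in the open disk, counted with multiplicity. Two real matrices $\mathfrak M$ and $\widetilde{\mathfrak M}$, formed from the coefficients of certain divisors of $p$, have these properties. The point $p$ is extreme if and only if $\operatorname{rank}\mathfrak M=2m$. It is exposed if and only if the nonnegative trigonometric polynomials in $\ker\widetilde{\mathfrak M}$ span a line.*

The introduction of [D2] asks what becomes of Theorem B on $\mathbb T^d$. Later work on punctured Hardy spaces [D3], Paley–Wiener spaces [UZ] and shift-invariant spaces [HUZZ] concerns one variable, and we know of no earlier answer. Theorems 2.2 and 3.1 below give one, with no restriction on $d$, $\Lambda$ or $p$. For $d=1$ they reduce to Theorem B. We also find the exact range of dimensions and degrees in which the description of extreme points in Theorem A survives (Theorem 2.3).

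As in [D2], we parametrize the real functions $h$ with $hp\in\mathcal P(\Lambda)$, and we borrow the notion of plus-dimension from that paper. The new obstacle is boundedness. In one variable, the reduced denominator of a bounded rational function has no zeros on the circle. In two variables this fails for
$$\frac{|1-z_1|^2}{|1-z_1|^2+|1-z_2|^2}.$$
So we must describe the numerators admitted by a given denominator. Proposition 3.3 shows that every denominator $F\geq 0$ actually occurs.

It is known that boundedness can be tested on all arcs, or after resolution of singularities [DFP]. Finite-dimensional families of testing curves appear in work of Grandjean and Michalska [GM]. For stable denominators, the admissible numerators are known explicitly in two variables [BKPS1, Ko, Kn], and under additional hypotheses in more variables [BKPS2]. Our Theorem 2.1 obtains testing curves for an arbitrary real denominator directly from the roots of its iterated discriminants. Its proof uses Jung's projection method [J, A] and cylindrical decomposition [C], and is close in spirit to Parusiński's preparation theorem [P].

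Sections 2 and 3 contain the statements and examples, Section 4 some standard lemmas, and Sections 5–7 the proofs. Two matters remain open. Our list of curves can be very long, and we do not know how to select a minimal one. The other question in [D2], about Paley–Wiener spaces with arbitrary compact spectrum, is not treated here.

## 2. Extreme points: criterion and examples

Fix $p\in\mathcal P(\Lambda)$ with $\|p\|_1=1$. We attach two matrices to $p$. One records the gaps of $\Lambda$, and the other the zeros of $p$ on the torus.

**The gap matrix.** The ring $\mathcal L$ has unique factorization, its units are the monomials, and it is closed under conjugation on $\mathbb T^d$. By Lemma 4.2, each irreducible $f\in\mathcal L$ is of exactly one of three types:

- *toral*: its zero set in $\mathbb T^d$ has dimension $d-1$ (the term comes from [AMS]), and then $\overline f$ is an associate of $f$;
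- *definite*: it is not toral and has a nonnegative associate, which we take as its representative;
- *paired*: $\overline f$ is not an associate of $f$.

Let $\lambda_f=\operatorname{ord}_fp$ be the multiplicity of $f$ in $p$. Define
$$G=\prod_{\text{pairs }\{f,\overline f\}}|f|^{2\min(\lambda_f,\lambda_{\overline f})}\prod_{f\text{ definite}}f^{\lambda_f},\qquad R=p/G,\tag{2.1}$$
$$\Sigma=\{k\in\mathbb Z^d:\ \operatorname{spec}R\pm k\subset\operatorname{conv}\Lambda\},\qquad n=\#\Sigma .\tag{2.2}$$
Then $G\ge0$ and $R\in\mathcal L$. The set $\Sigma$ is finite and symmetric, and it contains $0$.

Let $\mathcal T(\Sigma)$ be the space of real-valued trigonometric polynomials with spectrum in $\Sigma$. We identify it with $\mathbb R^n$ through the basis $e_1,\dots,e_n$ consisting of the constant $2$ and the functions $z^k+z^{-k}$ and $i(z^k-z^{-k})$, with one $k$ from each pair $\pm k\in\Sigma\setminus\{0\}$.

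The *gaps* of $\Lambda$ are the lattice points $k_1,\dots,k_M$ of $\operatorname{conv}\Lambda$ that are not in $\Lambda$. The *gap matrix* is the $2M\times n$ matrix
$$\mathfrak M=\begin{pmatrix}\operatorname{Re}\widehat{e_lR}(k_j)\\ \operatorname{Im}\widehat{e_lR}(k_j)\end{pmatrix}_{1\le j\le M,\ 1\le l\le n}.\tag{2.3}$$

**Pencils of curves.** Let $P\not\equiv0$ be a real polynomial on $\mathbb R^d$. A *tower* for $P$ consists of $D_0=1$ and polynomials $D_j\in\mathbb R[x_1,\dots,x_j]$, $1\le j\le d$, such that:

- $P$ divides a power of $D_d$;
- $D_j$ is monic in $x_j$, of degree $\delta_j\ge1$;
- the discriminant of $D_j$ in $x_j$ divides a power of $D_{j-1}$.

A tower exists in suitable linear coordinates. Take the square-free part of $P$ (or $x_d$, if $P$ is constant) and make it monic in $x_d$ by a linear substitution. Then repeat with its discriminant, changing only the remaining variables.

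The only *cell* of level $0$ is the point $\mathbb R^0$. Over a cell $C$ of level $j-1$, the real roots of $D_j$ are analytic functions with disjoint graphs. They cut $C\times\mathbb R$ into open bands, which are the cells of level $j$. These cells partition the set $\{D_1\cdots D_j\ne0\}$.

A *pencil* of level $j\geq1$ will be an $\mathbb R^j$-valued analytic map $\gamma(t,c)$ defined near $\{0\}\times C$, where $C\subset\mathbb R^{j-1}$ is open and homeomorphic to $\mathbb R^{j-1}$. An analytic function near $\{0\}\times C$ has *pure order* $\kappa$ if it equals $t^\kappa U(t,c)$ with $U(0,c)\neq0$ for all $c\in C$. The pencils are the maps produced by two rules.

**Rule 1.** For a cell $C$ of level $j-1$ and a real root $\alpha$ of $D_j$ over $C$, take
$$\gamma(t,c)=(c,\ \alpha(c)\pm t).$$

**Rule 2.** Let $\gamma'$ be a pencil of level $j-1$ over $C'$, and replace $t$ by $t^{\delta_j!}$ in it. The complex roots of $D_j(\gamma'(t,c'),\cdot)$ are then analytic in $(t,c')$. Choose a root $\alpha$ and a *scale* $\rho$ of $\alpha$, meaning either $1$ or $|\alpha-\beta|$ for another root $\beta$. Require that $\operatorname{Im}\alpha=O(\rho)$ as $t\to0^+$. For each root $\beta$, including $\alpha$, consider
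$$\ell_\beta(c')=\lim_{t\to0^+}\frac{\beta-\operatorname{Re}\alpha}{\rho}.$$
The graphs of those $\ell_\beta$ that are finite and real cut $C'\times\mathbb R$ into open bands. Over each band $C$, take
$$\gamma(t,c',c_j)=\big(\gamma'(t,c'),\ \operatorname{Re}\alpha+c_j\rho\big).$$

There are finitely many pencils. In Section 5 we check that Rule 2 makes sense and that $D_j\circ\gamma$ has pure order for every pencil of level $j$. In particular, for each pencil of level $d$, the function $P\circ\gamma$ has a pure order $\kappa(\gamma)$.

**Theorem 2.1.** *Let $Q$ be a real polynomial. Then $Q/P$ is locally bounded on $\mathbb R^d$ if and only if every pencil $\gamma$ of level $d$ satisfies*
$$\partial_t^{\,i}(Q\circ\gamma)(0,c)=0\qquad(c\in C,\ 0\le i<\kappa(\gamma)).\tag{2.4}$$

**Example 2.1.** Let $P=D_2=(x_2-x_1^2)^2+x_1^6$ and $D_1=x_1$. The pencils of level $1$ are $\pm t$. At level $2$, the only ones with $\kappa>0$ are $(\pm t^2,\ t^4+2ct^6)$, $c\in\mathbb R$, and they have $\kappa=12$. Thus $Q/P$ is locally bounded exactly when $Q(\pm t,\,t^2+ct^3)=O(t^6)$ for all $c$.

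**The singular matrix.** The map
$$Z(y)=\left(\Big(\frac{1+iy_j}{1-iy_j}\Big)^2\right)_{j=1}^d$$
sends $\mathbb R^d$ into $\mathbb T^d$ and sends $[-1,1]^d$ onto $\mathbb T^d$. For a nonzero real $F\in\mathcal L$, clear the denominators of $F\circ Z$ by a power of $\prod(1+y_j^2)$. Call the resulting polynomial $P$ and fix a tower for it. For each pencil $\gamma$ of level $d$, choose a closed ball $B_\gamma$ in its parameter set $C$, and form the row vectors
$$v_{\gamma,i}(c)=\big(\partial_t^{\,i}(e_l\circ Z\circ\gamma)(0,c)\big)_{l=1}^n,\qquad 0\le i<\kappa(\gamma).$$
Define the $n\times n$ matrix
$$\mathfrak S(F,\Sigma)=\sum_\gamma\sum_{i<\kappa(\gamma)}\int_{B_\gamma}v_{\gamma,i}(c)^{\mathsf T}v_{\gamma,i}(c)\,dc .$$
(For $d=1$ the integral is evaluation at a point.) An analytic function vanishing on $B_\gamma$ vanishes on $C$, so Theorem 2.1 gives
$$\ker\mathfrak S(F,\Sigma)=\{Q\in\mathcal T(\Sigma):\ Q/F\in L^\infty(\mathbb T^d)\}.\tag{2.5}$$
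The *singular matrix* of $p$ is $\mathfrak S=\mathfrak S(G,\Sigma)$.

The integrals can be avoided. For almost every choice of $n$ points in each $C$, the rows $v_{\gamma,i}$ evaluated at those points have the same common kernel. Indeed, for each $\gamma$ and $i$, some $n$ points attain the full span of $v_{\gamma,i}(C)$, and a choice fails only if a certain nonzero analytic minor vanishes.

**Theorem 2.2.** *A unit-norm $p\in\mathcal P(\Lambda)$ is an extreme point of the unit ball if and only if*
$$\operatorname{rank}\begin{pmatrix}\mathfrak M\\ \mathfrak S\end{pmatrix}=n-1 .$$
*More precisely, the smallest face of the ball containing $p$ has dimension $n-1$ minus this rank.*

If $G$ has no zeros on $\mathbb T^d$, then $\mathfrak S=0$. This always happens when $d=1$. In the setting of Theorem B we have $\Sigma=\{-m,\dots,m\}$, and (2.3) is the matrix of [D2]. For $d\ge2$, both blocks are needed.

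**Example 2.2.** Let $d=2$, $G=|1-z_1|^2+|1-z_2|^2$ and $R=1+4z_1$. Then
$$GR=-z_1^{-1}+15z_1-4z_1^2-(1+4z_1)(z_2+z_2^{-1}).$$
Let $p$ be this polynomial, normalized, and let $\Lambda=\operatorname{spec}p$. Up to constants, $GR$ is the factorization (2.1). The only gap is the origin, and $\Sigma=\{0,\pm(1,0),\pm(0,1)\}$. Write
$$Q=2a_0+\sum_{j=1}^2\big(a_j(z_j+\overline z_j)+ib_j(z_j-\overline z_j)\big).$$
The equation $\mathfrak MQ=0$ reads $a_0+2a_1=b_1=0$. By (2.5), $\mathfrak SQ=0$ means that $Q$ vanishes to second order at $(1,1)$, that is, $a_0+a_1+a_2=b_1=b_2=0$. The blocks have ranks $2$ and $3$, and their joint rank is $4=n-1$. Hence $p$ is extreme, although neither block alone shows it.

The singular matrix matters even when there are no gaps.

**Theorem 2.3.** *Let $\Lambda=\prod_{j=1}^d\{0,\dots,N_j\}$, and put $p^*=z_1^{N_1}\cdots z_d^{N_d}\,\overline p$. A unit-norm $p\in\mathcal P(\Lambda)$ is extreme whenever*

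$(*)$ *every common irreducible factor of $p$ and $p^*$ in $\mathbb C[z_1,\dots,z_d]$ is toral.*

*All extreme points satisfy $(*)$ if and only if at most two of the $N_j$ exceed $1$ and at most one exceeds $3$.*

Here the coordinate functions $z_j$ count as nontoral. The threshold reflects the classical one for nonnegative multiforms to be sums of squares [CLR].

The method also applies to polynomials in infinite-dimensional spaces such as $H^1(\mathbb T^d)$. For $m\in\mathbb Z_+^d$, write $[-m,m]=\prod_j\{-m_j,\dots,m_j\}$.

**Corollary 2.4.** *Let $\Lambda\subset\mathbb Z_+^d$ be arbitrary and let $X=\{f\in L^1:\operatorname{spec}f\subset\Lambda\}$. Let $p\in X$ be a unit-norm polynomial of degree at most $m_j$ in $z_j$, and let $F_1,\dots,F_b$ be a basis of $\ker\mathfrak S(|p|^2,[-m,m])$. Then $p$ is extreme in the unit ball of $X$ if and only if the real and imaginary parts of the Fourier coefficients of $F_l/\overline p$ at the points $k\notin\Lambda$ form a matrix of rank $b-1$, the columns being indexed by $l$.*

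## 3. Exposed points: criterion and examples

Again $\Lambda$ is finite. We enlarge $G$ by the even part of the toral factors:
$$\widetilde G=G\prod_{f\text{ toral}}|f|^{2\lfloor\lambda_f/2\rfloor},\qquad\widetilde R=p/\widetilde G .$$
Define $\widetilde\Sigma$ and $\widetilde{\mathfrak M}$ by (2.2) and (2.3), with $\widetilde R$ in place of $R$. For a subspace $V\subset\mathcal T(\widetilde\Sigma)$, the *plus-dimension* $\dim_+V$ is the dimension of the span of the nonnegative members of $V$.

**Theorem 3.1.** *A unit-norm $p\in\mathcal P(\Lambda)$ is an exposed point of the unit ball if and only if $\dim_+\ker\widetilde{\mathfrak M}=1$.*

**Example 3.1.** In Example 2.2 we have $\widetilde G=G$ and $\widetilde{\mathfrak M}=\mathfrak M$. The kernel has dimension $3$ and contains the strictly positive function $4-z_1-\overline z_1$. Its plus-dimension is therefore $3$, and the extreme point $p$ is not exposed.

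In contrast with Theorem 2.3, the second half of Theorem A extends to all dimensions and degrees.

**Corollary 3.2.** *Suppose $\Lambda$ has no gaps. A unit-norm $p\in\mathcal P(\Lambda)$ is exposed if and only if it has no nonconstant nonnegative divisor in $\mathcal L$ and no $k\ne0$ satisfies $\operatorname{spec}p\pm k\subset\Lambda$.*

One might hope to dispense with $\mathfrak S$ or with the plus-dimension. The next result shows that the problems they encode occur in full generality.

**Proposition 3.3.** *Let $V$ be a finite-dimensional space of real trigonometric polynomials on $\mathbb T^d$, and let $F\in V$ be nonnegative and nonzero. There are a finite $\Lambda\subset\mathbb Z^d$ and a unit-norm $p\in\mathcal P(\Lambda)$ such that, for real-valued $h$,*
$$hp\in\mathcal P(\Lambda)\iff hF\in V .$$

Take $V=\operatorname{span}\{F,Q\}$, with $Q$ not a multiple of $F$. By Lemma 4.1, $p$ is extreme exactly when $Q/F$ is unbounded. If moreover $F=|1-z_d|^2$ and $Q$ does not depend on $z_d$, then $p$ is always extreme, and it is exposed exactly when $Q$ takes both signs. So any criterion for extreme points must decide boundedness of rational functions in $d$ variables. Any criterion for exposed points must decide sign changes of trigonometric polynomials in $d-1$ variables.

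## 4. Preliminaries

The first lemma goes back to [dLR]; see also [D2, Section 4].

**Lemma 4.1.** *Let $X$ be a subspace of $L^1(\mathbb T^d)$, and let $p\in X$ have norm $1$ and be nonzero a.e. Let $\mathcal H$ be the space of real $h\in L^\infty$ with $hp\in X$.*

(a) *The smallest face of the unit ball containing $p$ has dimension $\dim\mathcal H-1$. In particular, $p$ is extreme if and only if $\mathcal H$ consists of constants.*

(b) *The point $p$ is exposed if and only if every measurable $h\geq0$ with $hp\in X$ is constant.*

*Proof.* If $\|p\pm v\|_1\le1$, then $|p+v|+|p-v|=2|p|$ a.e. Hence $v=hp$ with $-1\le h\le1$ and $\int h|p|=0$. Conversely, every such $h\in\mathcal H$ gives $\|p\pm hp\|_1=1$. These vectors $v$ span the directions of the smallest face, which proves (a).

By the Hahn–Banach theorem, the only functional of norm $1$ equal to $1$ at $p$ is $q\mapsto\int q\overline p/|p|$. On the ball, it equals $1$ precisely at the unit-norm functions $hp$ with $h\ge0$. This proves (b). ∎

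**Lemma 4.2.** *Let $f\in\mathcal L$ be irreducible.*

(a) *If $f$ is toral, then $\overline f$ is an associate of $f$. Moreover, let $h\neq0$ be a quotient of elements of $\mathcal L$ that is real on $\mathbb T^d$. Then $\operatorname{ord}_fh\ge0$ if $h$ is bounded, and $\operatorname{ord}_fh$ is even if $h\ge0$.*

(b) *If $f$ is not toral and $\overline f$ is an associate of $f$, then $f$ has a nonnegative associate.*

*Proof.* The common zeros of two coprime elements of $\mathcal L$ form a variety of complex dimension at most $d-2$. Its intersection with $\mathbb T^d$ has real dimension at most $d-2$. Hence a toral $f$ divides $\overline f$.

In both (a) and (b) we thus have $\overline f=cz^{-k}f$ with $|c|=1$, and the function
$$\psi(\theta)=c^{1/2}e^{-ik\cdot\theta/2}f(e^{i\theta})$$
is real on $\mathbb R^d$.

In case (a), write $h=f^\sigma g_1/g_2$ with $g_1,g_2$ coprime to $f$. Since $f$ is also coprime to one of its partial derivatives, $\psi$ has a zero at which $d\psi\ne0$ and $g_1g_2\ne0$. Near that point, $h$ is $\psi^\sigma$ times a continuous, real, nonvanishing function. Both assertions follow.

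In case (b), the zero set of $\psi$ has codimension at least $2$, so it does not disconnect $\mathbb R^d$ and $\psi$ has constant sign. Adding $2\pi$ to $\theta_j$ multiplies $\psi$ by $(-1)^{k_j}$. Hence $k\in2\mathbb Z^d$, and one of $\pm\psi$ is the required associate. ∎

Consider complex-valued analytic germs at the origin in real variables $(u,w)$, where $u=(u_1,\dots,u_m)$. A germ is *normal*, with *exponent* $a\in\mathbb Z_+^m$, if it is $u^a$ times a unit, that is, a germ not vanishing at the origin. By unique factorization, divisors of normal germs are normal. The next lemma is the Abhyankar–Jung theorem [J, A] together with [BM, Lemma 4.7].

**Lemma 4.3.** *Let $D$ be a monic polynomial of degree $\delta$ whose coefficients are analytic germs and whose discriminant is normal. After the substitution $u_i\mapsto u_i^{\delta!}$, the roots of $D$ are analytic germs and their differences are normal. For a fixed root $\alpha$, the exponents of the differences $\alpha-\beta$ are totally ordered in the coordinatewise order.*

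*Proof.* Complexify. Over a small polydisk with the set $\{u_1\cdots u_m=0\}$ removed, the roots form a $\delta$-sheeted covering, and the substitution kills its monodromy. The roots are bounded, so they extend holomorphically. Their differences divide the discriminant.

Suppose $\alpha-\beta$ and $\alpha-\beta'$ had incomparable exponents $b$ and $b'$. Then $(\beta'-\beta)/u^{\min(b,b')}$ would vanish at the origin without being divisible by any $u_i$. This is impossible for a normal germ. ∎

**Lemma 4.4.** *Let $q\in L^1$ have spectrum in $-m+\mathbb Z_+^d$, and let $S$ be a polynomial with no zeros in the closed unit polydisk. If $q/S$ is real, then $q/S\in\mathcal T([-m,m])$.*

*Proof.* The Taylor series of $1/S$ converges absolutely on the closed polydisk. So the spectrum of $q/S$ lies in $-m+\mathbb Z_+^d$, and it is symmetric. ∎

## 5. Proof of Theorem 2.1

We write $A\asymp B$ when $A/B$ is bounded above and below by positive constants.

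We first justify the construction, showing by induction that $D_j\circ\gamma$ has pure order. For Rule 1 the order is $1$, because $\alpha$ is a simple root.

In Rule 2, the discriminant of $D_j$ has pure order along $\gamma'$. Lemma 4.3, with $u=t$, gives distinct analytic root germs at each point of $\{0\}\times C'$. Since $C'$ is simply connected, they glue to functions near $\{0\}\times C'$, and their differences have pure order. The conjugate of a root is a root. Hence $\operatorname{Re}\alpha$ is analytic, and each $\operatorname{Im}\beta$ is zero or has pure order. Each scale extends from $t>0$ to an analytic function of pure order. In particular, $\operatorname{Im}\alpha/\rho$ is analytic. For a root $\beta$ there are two possibilities.

- The quotient $(\beta-\alpha)/\rho$ is analytic. Then $\ell_\beta$ is finite and analytic on $C'$. Since $\operatorname{Im}\ell_\beta=\lim\operatorname{Im}\beta/\rho$, it is real everywhere or nowhere. Likewise, two such functions agree everywhere or nowhere. So the bands are well defined, and over each of them $\operatorname{Re}\alpha+c_j\rho-\beta$ has the same pure order as $\rho$.
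- The quotient $\rho/(\beta-\alpha)$ is analytic and vanishes at $t=0$. Then $\ell_\beta=\infty$, and $\operatorname{Re}\alpha+c_j\rho-\beta$ has the same pure order as $\alpha-\beta$.

Multiplying over $\beta$ shows that $D_j\circ\gamma$ has pure order.

Call a sequence in $\mathbb R^j$ *captured* if it has a subsequence of the form $\gamma(t_\nu,c_\nu)$, where $\gamma$ is a pencil of level $j$ over $C$, $t_\nu\to0^+$, and $c_\nu$ converges to a point of $C$.

**Lemma 5.1.** *Let $(x'_\nu)$ be a captured sequence in $\mathbb R^{j-1}$, and let $y_\nu\in\mathbb R$. Suppose there is a constant $K$ such that each $D_j(x'_\nu,\cdot)$ has a root $\alpha_\nu$, with a scale $\rho_\nu$, satisfying*
$$|y_\nu-\alpha_\nu|\le K\rho_\nu,\qquad |y_\nu-\beta|\ge\rho_\nu/K\quad\text{for all roots }\beta.$$
*Then the sequence $(x'_\nu,y_\nu)$ is captured.*

*Proof.* Pass to a subsequence along which $x'_\nu=\gamma'(t_\nu,c'_\nu)$, with $\gamma'$ reparametrized as in Rule 2 and $c'_\nu\to c'\in C'$. We may assume that $\alpha_\nu$ and $\rho_\nu$ are the values of a fixed root $\alpha$ and a fixed scale $\rho$. Since $|\operatorname{Im}\alpha_\nu|\le K\rho_\nu$, and $\operatorname{Im}\alpha$ is zero or of pure order, Rule 2 allows this choice.

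The numbers $(y_\nu-\operatorname{Re}\alpha_\nu)/\rho_\nu$ are bounded, so we may assume they converge to some $c_j$. The second hypothesis gives $|c_j-\ell_\beta(c')|\ge1/K$ whenever $\ell_\beta$ is finite. Thus $(c',c_j)$ lies in one of the bands. ∎

The next lemma is the main step. It places an arbitrary arc in a chart whose boundary faces are all reached by pencils. The chart may have more than $j$ variables.

**Lemma 5.2.** *Let $\xi(s)$, $0\le s<\varepsilon$, be an analytic arc in $\mathbb R^j$ on which none of $D_1,\dots,D_j$ vanishes identically. There is an $\mathbb R^j$-valued analytic map $\varphi(u,w)$, defined near the origin, with these properties.*

(i) *For small $s>0$, we have $\xi(s)=\varphi(u(s),w(s))$. The coordinates of $u(s)$ and $w(s)$ are convergent Puiseux series tending to $0$, and all $u_i(s)>0$.*

(ii) *The germs $D_1\circ\varphi,\dots,D_j\circ\varphi$ are normal.*

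(iii) *Suppose points $(u,w)$ with all $u_i>0$ converge to a point near the origin at which exactly one $u_i$ vanishes. Then their images under $\varphi$ form a captured sequence.*

*Proof.* We use induction on $j$. For $j=0$ no variables are needed. Let $\varphi'$ be the map for the first $j-1$ coordinates of $\xi$. Substituting $u_i\mapsto u_i^{\delta_j!}$ preserves (i)–(iii), so we may assume that the roots of $D_j(\varphi',\cdot)$ are as in Lemma 4.3.

Puiseux series can be compared for small $s$. Hence one root $\alpha$ is nearest to $\xi_j(s)$ for all small $s>0$. Put
$$r(s)=|\xi_j(s)-\alpha|>0.$$
On $\{u\geq0\}$ the scales of $\alpha$ agree with normal germs, and their exponents are totally ordered. Since all $u_i(s)\to0$, a strictly larger exponent means a scale of strictly smaller order of magnitude along the arc. Note also that $r$ is bounded and that $1$ is a scale.

After possibly introducing new $u$-variables, we shall find a normal germ $\omega$, positive when all $u_i>0$, such that:

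(a) $\omega\asymp r$ along the arc;

(b) for every scale $\rho$, either $\rho/\omega$ is analytic, or $\omega/\rho$ is analytic and vanishes at the origin.

There are three cases.

*Case 1: $r\asymp\rho$ for some scale $\rho$.* Take $\omega=\rho$.

*Case 2: $r=o(\rho)$ for all scales $\rho$.* Let $\rho_+$ be a scale with the largest exponent. Introduce a variable $u_0$, put $u_0(s)=r/\rho_+$, and take $\omega=u_0\rho_+$.

*Case 3: $\rho_-=o(r)$ and $r=o(\rho_+)$ for two scales with consecutive exponents.* Write $\rho_-/\rho_+=u^e\cdot\text{unit}$, where $e\ge0$ and $e\ne0$. There is a rational $\theta\in(0,1)$ with $r\asymp\rho_+u^{\theta e}$ along the arc. Replace each $u_i$ by a product $u_i'u_i''$ of two new $u$-variables. Put $u_i'(s)=u_i(s)^\theta$ and $u_i''(s)=u_i(s)^{1-\theta}$, and take $\omega=\rho_+(u')^e$. Then
$$\omega/\rho_+=(u')^e,\qquad \rho_-/\omega=(u'')^e\cdot\text{unit}.\tag{5.1}$$

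In each case (a) is immediate, and (b) follows from the ordering of the exponents. The quantity $2|\operatorname{Im}\alpha|=|\alpha-\overline\alpha|$ is zero or a scale, and it is at most $2r$ along the arc. By (a) and (b), $\operatorname{Im}\alpha/\omega$ is therefore analytic. In Case 2, $\operatorname{Im}\alpha$ must vanish identically.

Let $c_0=\lim_{s\to0^+}(\xi_j-\operatorname{Re}\alpha)/\omega$, which is finite by (a). Introduce one more variable $w_0$ and set
$$\varphi=(\varphi',\varphi_j),\qquad\varphi_j=\operatorname{Re}\alpha+(c_0+w_0)\,\omega .$$
Property (i) holds with $w_0(s)=(\xi_j-\operatorname{Re}\alpha)/\omega-c_0$.

To prove (ii), let $\beta$ be a root. Suppose first that $(\alpha-\beta)/\omega$ is analytic, as it is for $\beta=\alpha$. Then $(\varphi_j-\beta)/\omega$ is analytic. Its value at the origin is its limit along the arc, which is nonzero because $|\xi_j-\beta|\ge r\asymp\omega$. So $\varphi_j-\beta=\omega\cdot\text{unit}$.

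Otherwise, by (b), $\omega/(\alpha-\beta)$ is analytic and vanishes at the origin, and
$$\varphi_j-\beta=(\alpha-\beta)\left(1+\frac{(c_0+w_0)\omega-i\operatorname{Im}\alpha}{\alpha-\beta}\right)=(\alpha-\beta)\cdot\text{unit}.$$
Thus $D_j\circ\varphi$ is normal. The earlier $D_l\circ\varphi$ remain normal, so (ii) holds. These formulas also show that, near the origin and for positive $u$-variables,
$$|\varphi_j-\alpha|\asymp\min_\beta|\varphi_j-\beta|\asymp\omega .\tag{5.2}$$

Now take a sequence as in (iii). Suppose first that the variable tending to $0$ is not the $u_0$ of Case 2. Then exactly one of the original $u_i$ tends to $0$, so the images under $\varphi'$ are captured. Along the sequence, $\omega$ is comparable to a scale:

- in Case 1, $\omega=\rho$;
- in Case 2, $\omega\asymp\rho_+$, since $u_0$ has a positive limit;
- in Case 3, (5.1) gives $\omega\asymp\rho_+$ if some $u_i''\to0$, and $\omega\asymp\rho_-$ if some $u_i'\to0$.

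By (5.2), Lemma 5.1 applies.

Finally, suppose $u_0\to0$ in Case 2. All the original $u_i$ have positive limits. By (ii), the images under $\varphi'$ converge to a point in a cell of level $j-1$. The root $\alpha$ is real, and $\varphi_j-\alpha$ is nonzero and tends to $0$. So the sequence is captured by a pencil from Rule 1. ∎

*Proof of Theorem 2.1.* If $Q/P$ is locally bounded, then $Q\circ\gamma=O(t^{\kappa(\gamma)})$ near each point $(0,c)$. This is (2.4).

Conversely, assume (2.4). Then $(Q/P)\circ\gamma$ is analytic near $\{0\}\times C$ for every pencil of level $d$. Hence $|Q/P|$ cannot tend to infinity along a captured sequence.

Suppose $Q/P$ is unbounded near a point $x^0$. Then $(x^0,0)$ lies in the closure of the semialgebraic set
$$\{(x,\tau):\ D_1\cdots D_d(x)\ne0,\ \ \tau Q(x)=P(x)\}.$$
By the curve selection lemma [BCR, Proposition 8.1.13], a point in the closure of a semialgebraic set is the endpoint of an analytic arc otherwise lying in the set. We obtain an analytic arc $\xi$ on which no $D_j$ vanishes identically and along which $|Q/P|\to\infty$.

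Let $\varphi$ be given by Lemma 5.2. The germ $P\circ\varphi$ is normal, so
$$(Q/P)\circ\varphi=u^{-a}H$$
with $H$ analytic. Cancel common factors, so that $u_i\nmid H$ whenever $a_i>0$.

If some $a_i>0$, then $H$ does not vanish identically on $\{u_i=0\}$. So there are points arbitrarily near the origin at which $u_i=0$, all other $u$-variables are positive, and $H\neq0$. Approach such a point through positive values of $u_i$. By (iii), we obtain a captured sequence along which $|Q/P|\to\infty$, which is impossible.

Thus $a=0$. By (i), $Q/P$ is then bounded along $\xi$, a contradiction. ∎

## 6. Proofs of Theorems 2.2 and 3.1 and their corollaries

*Proof of Theorem 2.2.* Let $h\neq0$ be real and bounded, with $q=hp\in\mathcal P(\Lambda)$. Since $h=\overline h$, every irreducible $f$ satisfies
$$\operatorname{ord}_fh=\operatorname{ord}_{\overline f}h\ge-\min(\lambda_f,\lambda_{\overline f}).\tag{6.1}$$
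For toral $f$, Lemma 4.2 gives $\operatorname{ord}_fh\ge0$. By (2.1), the real function $Q=hG$ therefore belongs to $\mathcal L$, and $q=QR$.

Newton polytopes add under multiplication, so
$$\operatorname{conv}\operatorname{spec}Q+\operatorname{conv}\operatorname{spec}R=\operatorname{conv}\operatorname{spec}q\subset\operatorname{conv}\Lambda .$$
As $\operatorname{spec}Q$ is symmetric, this gives $Q\in\mathcal T(\Sigma)$.

Now let $Q\in\mathcal T(\Sigma)$ be arbitrary. The spectrum of $QR$ lies in $\operatorname{conv}\Lambda$, so $QR\in\mathcal P(\Lambda)$ if and only if $\mathfrak MQ=0$. By (2.5), $Q/G$ is bounded if and only if $\mathfrak SQ=0$. Thus $h\mapsto hG$ is an isomorphism of $\mathcal H$ onto $\ker\mathfrak M\cap\ker\mathfrak S$. Lemma 4.1(a) and the rank–nullity theorem finish the proof. ∎

*Proof of Corollary 2.4.* Let $h\in\mathcal H$. The real function $F=h|p|^2=(hp)\overline p$ has spectrum in $-m+\mathbb Z_+^d$, so $F\in\mathcal T([-m,m])$. By (2.5), $h\mapsto h|p|^2$ identifies $\mathcal H$ with the space of those $F\in\operatorname{span}\{F_l\}$ for which $F/\overline p$ has spectrum in $\Lambda$. Apply Lemma 4.1(a). ∎

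*Proof of Theorem 3.1.* Let $h\ge0$ be nonzero, with $hp\in\mathcal P(\Lambda)$. Then (6.1) still holds. For toral $f$, the integer $\operatorname{ord}_fh$ is even and at least $-\lambda_f$, hence at least $-2\lfloor\lambda_f/2\rfloor$. Therefore $Q=h\widetilde G$ belongs to $\mathcal L$, and $Q\ge0$. As above, $Q\in\mathcal T(\widetilde\Sigma)$ and $\widetilde{\mathfrak M}Q=0$.

Conversely, each nonnegative $Q\in\ker\widetilde{\mathfrak M}$ gives a function $h=Q/\widetilde G\ge0$ with $hp=Q\widetilde R\in\mathcal P(\Lambda)$. Constants correspond to multiples of $\widetilde G$. Lemma 4.1(b) now applies. ∎

*Proof of Corollary 3.2.* Without gaps, the kernel is all of $\mathcal T(\widetilde\Sigma)$. It contains the constant $1$, so its plus-dimension is $\#\widetilde\Sigma$. Thus $p$ is exposed exactly when $\widetilde\Sigma=\{0\}$. Since $\operatorname{spec}\widetilde G\subset\widetilde\Sigma$, this means that $\widetilde G$ is constant and no $k\ne0$ satisfies $\operatorname{spec}p\pm k\subset\Lambda$.

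It remains to note that $\widetilde G$ is a nonnegative divisor of $p$, and that every nonnegative divisor of $p$ divides $\widetilde G$. Indeed, such a divisor contains $f$ and $\overline f$ with equal multiplicities, and contains toral factors with even multiplicities. A nonnegative unit is constant, so the corollary follows. ∎

## 7. Proofs of Theorem 2.3 and Proposition 3.3

*Proof of Theorem 2.3.* The factor $z_j$ divides both $p$ and $p^*$ exactly when $\operatorname{spec}p$ can be moved by one step in both directions along the $j$th axis within $\Lambda$. There is some other nontoral common factor exactly when $G$ is nonconstant. Since $\operatorname{spec}G\subset\Sigma$, condition $(*)$ is equivalent to $\Sigma=\{0\}$. In that case $\mathcal H$ consists of constants, so $p$ is extreme.

Suppose now that at most two $N_j$ exceed $1$, at most one exceeds $3$, and $p$ is extreme. We have $\Sigma=[-m,m]$ with $2m_j\le N_j$. As there are no gaps, Theorem 2.2 says that
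$$Q\in\mathcal T(\Sigma),\quad Q/G\in L^\infty\quad\Longrightarrow\quad Q\in\mathbb RG .\tag{7.1}$$
If $G$ depends on at most one variable, it has no zeros on $\mathbb T^d$, because a zero would give a toral factor $z_j-\zeta$. Then (7.1) forces $\Sigma=\{0\}$, as required.

Otherwise, after renumbering, $m_1=1$ and $m_j=0$ for $j\ge3$. We show that this cannot happen. Write
$$G=a(z_2)+2\operatorname{Re}\big(b(z_2)z_1\big),\qquad 2|b|\le a.$$
The matrix Fejér–Riesz theorem [R] states that a positive semidefinite matrix-valued trigonometric polynomial of degree at most $m_2$ on $\mathbb T$ equals $A^*A$, where $A$ is a square matrix polynomial of degree at most $m_2$. Apply it to $\left(\begin{smallmatrix}a/2&b\\ \overline b&a/2\end{smallmatrix}\right)$ and evaluate the quadratic form at $(1,z_1)$. This gives $G=|f|^2+|g|^2$, where $f$ and $g$ are polynomials of degree at most $m_j$ in $z_j$, and we may take $f\ne0$.

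The functions $|f|^2$, $\operatorname{Re}(z^{-m}f^2)$ and $\operatorname{Im}(z^{-m}f^2)$ lie in $\mathcal T(\Sigma)$ and are bounded in modulus by $G$. By (7.1), $G$ is a multiple of $|f|^2$, and $z^{-m}f^2=c|f|^2$ with $|c|=1$. Therefore
$$c^{-1/2}e^{-im\cdot\theta/2}f(e^{i\theta})$$
is real on $\mathbb R^d$. Since $m_1=1$, it changes sign when $2\pi$ is added to $\theta_1$. Its zero set disconnects $\mathbb R^d$ and so has dimension $d-1$. Hence $G$ has a toral factor, contrary to (2.1).

In all remaining cases we may renumber so that $2m_j\le N_j$ for all $j$, with either $m=(2,2,0,\dots,0)$ or $m=(1,1,1,0,\dots,0)$. Substitute $z_j=(1+iy_j)/(1-iy_j)$ and multiply by $\prod(1+y_j^2)^{m_j}$. This identifies $\mathcal T([-m,m])$ with the real polynomials of degree at most $2m_j$ in $y_j$.

If $f\in\mathcal L$ and $|f|^2\in\mathcal T([-m,m])$, then $f$ is a monomial times a polynomial of degree at most $m_j$ in $z_j$. So $|f|^2$ corresponds to a sum of two squares of real polynomials. On the other hand, the Motzkin and Choi–Lam polynomials
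$$y_1^4y_2^2+y_1^2y_2^4-3y_1^2y_2^2+1,\qquad y_1^2y_2^2+y_2^2y_3^2+y_3^2y_1^2-4y_1y_2y_3+1$$
are nonnegative and are not sums of squares of polynomials [CL]. The cone of nonnegative elements of $\mathcal T([-m,m])$ is closed, pointed and finite-dimensional, so it is generated by its extreme rays. One such ray is therefore spanned by an $F$ that is not of the form $|f|^2$ with $f\in\mathcal L$.

Let $p$ be the normalization of
$$z^mF\prod_j(2+z_j)^{N_j-2m_j}\in\mathcal P(\Lambda).$$
If $h\in\mathcal H$, Lemma 4.4 gives $hF\in\mathcal T([-m,m])$. For small $\varepsilon$ we have $F\pm\varepsilon hF\ge0$, so $h$ is constant. Thus $p$ is extreme.

If all irreducible factors of $F$ were toral, their multiplicities would be even by Lemma 4.2, and $F$ would have the form $|f|^2$. So $F$ has a nontoral factor. It divides both $p$ and $p^*$, and $(*)$ fails. ∎

*Proof of Proposition 3.3.* Choose $m=(N,\dots,N)$ with $V\subset\mathcal T([-m,m])$. Let $R_1,\dots,R_s$ be a basis of the $L^2$-orthogonal complement of $V$ in $\mathcal T([-m,m])$. For $1\le l\le s$, put $K_l=(2N+1)(l,\dots,l)$, and set
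$$S=A+\sum_{l=1}^sz^{K_l}R_l,\qquad \Lambda=\big(\operatorname{spec}S+[-m,m]\big)\setminus\{K_1,\dots,K_s\}.$$
Here the constant $A$ is so large that the polynomial $S$ has no zeros in the closed polydisk.

For $Q\in\mathcal T([-m,m])$, the spacing of the $K_l$ gives $\widehat{QS}(K_l)=\int QR_l$. Hence $QS\in\mathcal P(\Lambda)$ if and only if $Q\in V$.

Let $p=FS/\|FS\|_1$. If $hF\in V$, then $hp\in\mathcal P(\Lambda)$. Conversely, suppose $h$ is real and $hp\in\mathcal P(\Lambda)$. Since $\Lambda\subset-m+\mathbb Z_+^d$, Lemma 4.4 gives $hF\in\mathcal T([-m,m])$, and so $hF\in V$. ∎
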